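\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\W}{\mathcal{W}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\FIW}{\mathrm{FI}_{\mathcal{W}}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\Des}{\mathsf{Des}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\y}{\lambda}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{plain}
\newtheorem*{IntroField}{Theorem \ref{MainField}}
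\newtheorem*{IntroRing}{Theorem \ref{MainRing}}

\title{$\FIW$--modules and periodicity for representations of classical Weyl groups over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wilson proved that an $\FIW$--module over a field of characteristic zero, with generation degree $g$, relation degree $r$ and weight $d$, is uniformly representation stable for $n\ge\max(g,r)+d$. We remove the hypothesis on the characteristic and keep the range. In characteristic $p$ the multiplicities are periodic, with period the least power of $p$ exceeding the degree of growth. One boundary case in characteristic $2$ starts a step later. The range, the exception and the period are optimal for each of the three families of classical Weyl groups.

We deduce this from a structural theorem over any commutative ring: the representations themselves repeat, up to equivalences of categories. That theorem also covers wreath products and the imprimitive complex reflection groups. We apply the method to diagonal coinvariant algebras.
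\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

Let $\W_n$ be the symmetric group $S_n$, the signed permutation group $B_n$, or the even-signed permutation group $D_n$. Extending work of Church--Ellenberg--Farb \cite{CEF}, Wilson \cite{W} studied sequences of $\W_n$--representations that form an $\FIW$--module $V$. Her main theorem \cite[Theorem 4.27]{W} concerns fields of characteristic zero. If $V$ is finitely generated and $g,r,d$ bound its generation degree, relation degree and weight, then the multiplicities of the irreducible representations in $V_n$ are constant for $n\ge\max(g,r)+d$.

In characteristic $p$ the multiplicities need not become constant. For example, the permutation module $k^n$ has an extra trivial composition factor exactly when $p\mid n$. We show that they become periodic, in the same range.

\begin{IntroField}{\bf (Finite generation $\Longleftrightarrow$ Uniform representation periodicity).}
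Let $V$ be a finitely generated $\FIW$--module over a field of characteristic $p\ge0$, with generation degree $\le g$, relation degree $\le r$ and weight $\le d$. Let $\delta$ be the degree of growth of $\dim V_n$. Let $q$ be the least power of $p$ exceeding $\delta$, with $q=1$ if $p=0$. Then $V$ is uniformly representation periodic with period $q$ for
\[ n\ge\max(g,r)+d, \]
where for $p=2$ we also require $n\ge2\delta+1$. Conversely, a uniformly representation periodic $\FIW$--module is finitely generated.
\end{IntroField}

The extra condition for $p=2$ matters only when $\max(g,r)=d=\delta$. Theorem \ref{Optimal} shows that none of the bounds can be lowered. For $p=0$ we recover Wilson's theorem, with a range that can be about half as large in type D (Remark \ref{TypeDWeight}).

\subsection{Weight and saturation}

Let $k$ be a commutative ring, and let $M_\W(a)=k\Hom_{\FIW}(a,-)$. An $\FIW$--module $V$ has \emph{generation degree $\le g$} and \emph{relation degree $\le r$} if it has a finite presentation
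\begin{equation}\label{Pres}
\bigoplus_j M_\W(b_j)\longrightarrow\bigoplus_i M_\W(a_i)\longrightarrow V\longrightarrow0,\qquad a_i\le g,\quad b_j\le r .
\end{equation}
Over a field, every finitely generated module has a finite presentation \cite[Theorem 4.21]{W}.

\begin{defn}{\bf (Weight).}
$V$ has \emph{weight $\le d$} if it is a subquotient of an $\FIW$--module generated in degree $\le d$.
\end{defn}

One may always take $d=g$. In characteristic zero and types A and B/C this is the usual weight (Proposition \ref{WeightProp}). The weight seen in large degrees is the \emph{stable weight} $\delta$ (Definition \ref{LocalWeight}). Over a field it is the degree of growth (Proposition \ref{Growth}).

\begin{defn}{\bf (Saturation).}
The group $\W_\infty=\bigcup\W_m$ acts on $V_\infty=\varinjlim V_m$. Let $V_n^{\sat}\subseteq V_\infty$ be the vectors fixed by the pointwise stabilizer of the first $n$ letters. We say $V$ is \emph{saturated in degree $n$} if the natural map of $\W_n$--representations $V_n\to V_n^{\sat}$ is bijective.
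\end{defn}

\subsection{Periodicity over a commutative ring}

Write $n\equiv_d m$ if
\[ (1+x)^n=(1+x)^m\quad\text{in }k[x]/(x^{d+1}). \]
Over a field of characteristic $p>0$, this says that $n-m$ is divisible by the least power of $p$ exceeding $d$. Over $\Z/p^s$, with $d\ge1$, it says that $p^{s+\lfloor\log_pd\rfloor}$ divides $n-m$.

Call $n$ \emph{$d$--admissible} if $n\ge2d+1$, or if $n=2d$, the type is A or B/C, and $2$ is invertible in $k$. In Section \ref{DesSection} we define the category $\Rep^{\le d}(\W_n)$ of $k[\W_n]$--modules of weight $\le d$. It is a full subcategory closed under subquotients.

\begin{IntroRing}{\bf (Periodicity of the representations).}
Let $V$ be an $\FIW$--module over a commutative ring, with generation degree $\le g$, relation degree $\le r$, weight $\le d$ and stable weight $\delta$.
\begin{enumerate}
\item[(a)] For $n\ge\max(g,r)+d$, the module $V$ is saturated in degree $n$, and $V_n\to V_{n+1}$ is a split injection of $k$--modules.
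\item[(b)] If $n\equiv_\delta m$ are $\delta$--admissible, there is a $k$--linear equivalence
\[ \Phi\colon\Rep^{\le\delta}(\W_n)\longrightarrow\Rep^{\le\delta}(\W_m), \]
depending on $V$ only through $\delta$, such that $\Phi(V_n^{\sat})\cong V_m^{\sat}$.
\end{enumerate}
\end{IntroRing}

When both parts apply, $V_n$ and $V_m$ therefore have isomorphic submodule lattices and isomorphic endomorphism rings. Over a field their socle series, radical series and decompositions into indecomposables correspond.

\subsection{An application: diagonal coinvariant algebras}

Let $\cC_J(n)$ be the part of multidegree $J$ in a diagonal coinvariant algebra of $\W_n$. In positive characteristic, \cite[Section 6]{W} shows that its dimension is eventually polynomial. Theorem \ref{Coinv} shows that its multiplicities are periodic from $n=2|J|$ on, or from $2|J|+1$ on if $p=2$.

\subsection{Relationship to earlier work}

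\subsubsection{Recent work}

\noindent{\bf Characteristic zero.\quad}
Representation stability was extended to wreath products by Gan--Li \cite{GL} and Sam--Snowden \cite{SS}, and to complex reflection groups by Casto \cite{Ca}.

\medskip\noindent{\bf Periodic equivalences.\quad}
The closest earlier work is Harman's \cite{H1}. In type A over a field of characteristic $p$, he constructed equivalences like $\Phi$ for $n,m>2\delta$, and used them to show that finitely generated FI--modules are eventually periodic. Thus the qualitative form of our theorems in type A over a field is his. Such equivalences go back to Henke--Koenig \cite{HK}, and Hone et al.\ \cite{HKP} have realized them by explicit functors. Our use of truncated Schur algebras in Proposition \ref{Exist} follows \cite{HK,H1}. We add the optimal onset for $\FIW$--modules, the other families of groups in every characteristic, and arbitrary coefficient rings.

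\medskip\noindent{\bf Stable ranges.\quad}
Putman \cite{Pu} proved a stability theorem in sufficiently large characteristic. For FI--modules over any ring, Church--Ellenberg \cite[Corollary F]{CE} proved injectivity for $n\ge\min(g,r)+r$. Theorem \ref{MainRing}(a) improves this whenever $d<g<r$. Nagpal--Snowden \cite{NS} proved that $\dim H^t(S_n,V_n)$ has the period $q$ above for $n\ge\max(g+r,2t+\delta)$, and that the local degree $c$ of $V$ is less than $\max(g,r)+g$.

Harman \cite{H2} showed that the class $[V_n]$ is eventually a fixed combination of Specht modules. Bahran \cite{Ba} obtained the range $n\ge\max(c+1,2\delta)$ for this. Together with \cite{H1}, it gives periodicity of composition multiplicities in type A, once also $n>2\delta$. An FI--module is saturated in degrees above $c$, so Theorem \ref{MainRing}(b) upgrades this statement from classes to modules.

\medskip\noindent{\bf Designs.\quad}
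Our main tool is a category whose morphisms are maps between truncated $\FI^{\mathrm{op}}$--modules. Patzt--Wiltshire-Gordon \cite{PW} used a category of this kind to describe the tails of FI--modules and their additive structure. We borrow the name \emph{design} from proof complexity \cite{Bu}. Lemma \ref{Retract} is a form of Razborov's degree bound for the pigeonhole principle \cite{Ra}, and two-sided designs were studied by Beame--Riis \cite{BR}.

\subsubsection{New obstacles}

\noindent{\bf Coinvariants are not exact.\quad}
The proof in \cite{CEF,W} recovers $V_n$ from its coinvariants, which requires semisimplicity. We show instead that for $n\ge\max(g,r)+d$, many more operators act on $V$ than the injections. These include operators that lower the degree.

\medskip\noindent{\bf Type D in characteristic 2.\quad}
Here the two-dimensional module $k[B_n/D_n]$ has weight $\le1$ for every $n\geq 1$. It is indecomposable, but splits on $D_n$. So restriction from $B_n$ does not preserve module structure, however large $n$ is. Lemma \ref{Decompose} supplies the separate argument needed.

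\section{Background}

\subsection{The groups and their categories}

Fix a finite group $G$ and a subgroup $H$ containing $[G,G]$. A \emph{$G$--injection} $X\to Y$ is an injection with a label in $G$ attached to each point of $X$. Labels multiply under composition. It is \emph{unlabelled} if all its labels are $1$. We write $\Inj(X,Y)$ for the set of $G$--injections, and often write $n$ for the set $[n]=\{1,\dots,n\}$. The standard inclusion is $I_{a,n}$.

Let $\Gamma_n=\Inj(n,n)=G\wr S_n$. Let $\W_n\subseteq\Gamma_n$ be the subgroup in which the product of the labels lies in $H$. The category $\FIW$ has morphisms $\Inj(a,n)$ for $a<n$, and $\W_n$ for $a=n$. The pairs
\[ (G,H)=(1,1),\qquad(\{\pm1\},\{\pm1\}),\qquad(\{\pm1\},1) \]
give Wilson's categories of types A, B/C and D. Cyclic groups $G$ give the imprimitive complex reflection groups.

We prove Theorem \ref{MainRing} for every $(G,H)$, reading ``type A or B/C'' as ``$H=G$''. Statements about multiplicities concern the three classical families.

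\subsection{Modular representations}\label{Modular}

Let $k$ be a field of characteristic $p$. A partition is \emph{regular} if no part is repeated $p$ times; all partitions are regular if $p=0$. The simple $k[S_n]$--modules are the self-dual modules $D^\alpha$, for regular $\alpha\vdash n$. Every composition factor of the permutation module $M^\alpha$ is some $D^\beta$ with $\beta\trianglerighteq\alpha$. If $\alpha$ is regular, then $D^\alpha$ occurs exactly once, inside the Specht module \cite[Sections 11--12]{J}.

Suppose $p\ne2$, and let $\varepsilon$ be the nontrivial character of $B_n/D_n$. Put
\[ M^{(\alpha,\beta)}=\Ind_{B_{|\alpha|}\times B_{|\beta|}}^{B_n}M^\alpha\boxtimes(M^\beta\otimes\varepsilon), \]
and define $D^{(\alpha,\beta)}$ in the same way. By Clifford theory the $D^{(\alpha,\beta)}$ are the simple $B_n$--modules, and the triangularity above holds for the product order. On restriction to $D_n$, the modules $D^{(\alpha,\beta)}$ and $D^{(\beta,\alpha)}$ become isomorphic. They remain simple if $\alpha\ne\beta$, and split into two simple modules if $\alpha=\beta$. There are no other coincidences. If $p=2$, the simple modules of $B_n$ and $D_n$ are pulled back from $S_n$.

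A \emph{shape} $\y$ is a regular partition in type A or when $p=2$, and is a pair $(\y^+,\y^-)$ of regular partitions otherwise. Let $\y[n]$ be obtained by adding a first row to $\y$, or to $\y^+$, so that the total size is $n$. Put $D(\y)_n=D^{\y[n]}$, restricted to $\W_n$. It is zero if $\y[n]$ is not a regular (double) partition. For $p=0$ this is the representation $V(\y)_n$ of \cite{W}. We write $(d)$ also for the pair $((d),\varnothing)$.

We use two elementary facts.
\begin{enumerate}
\item[(F1)] Let $\y$ be any (double) partition with $|\y|\le d$, and let $n\ge2d$. Then $\y[n]$ is a (double) partition. It is regular if and only if $\y$ is, except when $p=2$, $n=2d>0$ and $\y=(d)$. The dominance order on these $\y[n]$ does not depend on $n$.
\item[(F2)] For $n\ge d$, the composition factors of the $\Gamma_n$--module $k\Inj(d,n)$ are exactly the nonzero $D(\y)_n$ with $|\y|\le d$.
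\end{enumerate}
For (F2), the module has a filtration by modules $M^{(n-d,1^d)}$, or by modules $M^{((n-d,1^j),(1^{d-j}))}$. Conversely, it surjects onto each $M^{\y[n]}$ with $|\y|\le d$.

\subsection{Representation periodicity}

\begin{defn}{\bf (Uniform representation periodicity).}
An $\FIW$--module over a field, with each $V_n$ finite-dimensional, is \emph{uniformly representation periodic with period $q$ for $n\ge n_0$} if the following hold for all $n\ge n_0$.

\smallskip\noindent I. \emph{Injectivity.} The map $V_n\to V_{n+1}$ is injective.

\smallskip\noindent II. \emph{Surjectivity.} Its image generates $V_{n+1}$ under $\W_{n+1}$.

\smallskip\noindent III. \emph{Multiplicities.} In the Grothendieck group, $[V_n]=\sum_{\y\in\Lambda}c_\y(n)[D(\y)_n]$. Here $\Lambda$ is a fixed finite set of shapes, each $D(\y)_n$ is nonzero, and $c_\y(n+q)=c_\y(n)\ge0$.
\end{defn}

For $p=0$ and $q=1$ this is uniform representation stability.

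\subsection{Two results on tensor space}\label{Tensor}

The first result is the integral Schur--Weyl duality of Bowman--Doty--Martin. We state it using their description of the centralizer of the partition algebra \cite[main theorem and Section 3]{BDM}.

\begin{thm}\label{BDMthm}
Let $k$ be a commutative ring. A matrix $(a_{\mathbf i,\mathbf j})_{\mathbf i,\mathbf j\in[n]^d}$ lies in the image of $k[S_n]\to\End((k^n)^{\otimes d})$ if and only if:
\begin{itemize}
\item it is invariant under simultaneous permutations of the $d$ places;
\item it vanishes unless $\mathbf i$ and $\mathbf j$ have the same pattern of repetitions;
\item each $n\times n$ matrix obtained by fixing all places but one has all its row and column sums equal.
\end{itemize}
\end{thm}

The second is the tilting theory of the Schur algebra $S=\End_{S_n}((k^{d+1})^{\otimes n})$ over a field. This algebra is quasi-hereditary for the dominance order on partitions of $n$ with at most $d+1$ parts. Write $L(\alpha)$ for its simple modules and $T(\alpha)$ for its indecomposable tilting modules.
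\begin{enumerate}
\item[(T1)] Tensor space is a tilting module. It has $T(\alpha)$ as a summand if and only if $\alpha$ is regular \cite[Section 4]{E}.
\item[(T2)] Let $e\in S$ be an idempotent such that $\{\alpha:eL(\alpha)\ne0\}$ is upward closed. Then $eSe$ is quasi-hereditary for this poset, with simple modules $eL(\alpha)$ and indecomposable tilting modules $eT(\alpha)$. For the remaining $\alpha$, we have $eT(\alpha)=0$ \cite[A3.11, A4.5]{D}.
\item[(T3)] Over a quasi-hereditary algebra, $\Ext^1$ vanishes between tilting modules \cite[Appendix]{D}.
\end{enumerate}

\section{Designs and related constructions}

In this section $k$ is any commutative ring.

\subsection{The category of designs}\label{DesSection}

\begin{defn}{\bf (Designs).}
A \emph{$d$--design} $\mu\colon X\to Y$ is a family of elements $\mu_S\in k\Inj(S,Y)$, for $S\subseteq X$ with $|S|\le d$, such that $\mu_S|_T=\mu_T$ whenever $T\subseteq S$.
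\end{defn}

If $b\le d$ and $f\in\Inj(b,X)$ has image $S$, put $\mu f=\mu_S\circ f$. This identifies designs with families of linear maps $k\Inj(b,X)\to k\Inj(b,Y)$, for $b\le d$, that commute with precomposition. So designs can be composed, and they form a $k$--linear category $\Des_d$.

Each element of $k\Inj(X,Y)$ induces a design by restriction, and $\Des_d(X,Y)=k\Inj(X,Y)$ when $|X|\le d$. Put
\[ Z_d(a,n)=\ker\big(M_\W(a)_n\to\Des_d(a,n)\big),\qquad A_n=k[\W_n]/Z_d(n,n)\subseteq\Des_d(n,n). \]
We define $\Rep^{\le d}(\W_n)$ to be the category of $A_n$--modules.

\begin{defn}{\bf (Design modules).}
A \emph{design module of degree $d$} is a $k$--linear functor $U$ from $\Des_d$ to $k$--modules. It is \emph{finite} if it can be built from the modules $k\Inj(b,-)$, $b\le d$, by finitely many direct sums, kernels and cokernels.
\end{defn}

A design module is in particular an $\FIW$--module, and $U_n\in\Rep^{\le d}(\W_n)$. The compatibility equations exhibit $\Des_d(a,-)$ as a kernel, so it is finite.

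\subsection{Lifting and retraction}

For a right $k[S_b]$--module $Q$, let $K_b(Y;Q)$ consist of the functions $u\colon\Inj(b,Y)\to Q$ with two properties. First, $u(f\sigma)=u(f)\sigma$ for $\sigma\in S_b$. Second, $u$ sums to zero on every fiber of every restriction $\Inj([b],Y)\to\Inj([b]-i,Y)$. Extension by zero gives $K_b(Y';Q)\subseteq K_b(Y;Q)$ for $Y'\subseteq Y$.

For $Q=k[S_b]$, taking the coefficient of the identity identifies $K_b(Y;Q)$ with the elements of $k\Inj(b,Y)$ whose proper restrictions all vanish.

\begin{lem}\label{Support}{\bf (Small supports).}
If $|Y|\ge2b$, then $K_b(Y;Q)=\sum_{|Y'|=2b}K_b(Y';Q)$.
\end{lem}

\begin{proof}
We induct on $b$, and then on $|Y|$. The cases $b=0$ and $|Y|=2b$ are trivial. Otherwise let $u\in K_b(Y;Q)$ and fix $y_0\in Y$. Write $(f';y,\gamma)$ for the extension of $f'\in\Inj(b-1,Y)$ that sends $b$ to $y$ with label $\gamma$.

For each $\gamma$, the function $f'\mapsto u(f';y_0,\gamma)$ lies in $K_{b-1}(Y-y_0;Q)$. By induction it is a sum of functions $u'$ supported on sets $Y''$ of size $2b-2$. For each summand choose $y_1\notin Y''\cup\{y_0\}$, and put
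\[ u''(f';y_0,\gamma)=u'(f'),\qquad u''(f';y_1,\gamma)=-u'(f')\qquad\big(f'\in\Inj(b-1,Y'')\big), \]
with $u''=0$ elsewhere. This function is $S_{b-1}$--equivariant and has vanishing fiber sums. Its transfer
\[ f\longmapsto\sum_{\sigma\in S_b/S_{b-1}}u''(f\sigma)\sigma^{-1} \]
lies in $K_b(Y''\cup\{y_0,y_1\};Q)$. It agrees with $u''$ on every $f$ that sends $b$ to $y_0$.

Subtract all these transfers from $u$. The remainder vanishes when $b\mapsto y_0$. By equivariance it lies in $K_b(Y-y_0;Q)$, and induction on $|Y|$ finishes the proof.
\end{proof}

\begin{lem}\label{Lift}{\bf (Lifting).}
If $|Y|\ge|X|+d$, then every $d$--design $\mu\colon X\to Y$ is induced by some $\xi\in k\Inj(X,Y)$. If $\mu_S=0$ for all $S$ contained in a subset $X_0$, we can arrange that $\xi|_{X_0}=0$.
\end{lem}

\begin{proof}
Suppose $\mu$ vanishes on sets of size less than $b$, where $b\le d$. Let $S\subseteq X$ have size $b$. The proper restrictions of $\mu_S$ vanish, and $|Y|\ge2b$. By Lemma \ref{Support}, $\mu_S$ is a sum of elements $u\in k\Inj(S,Y')$ with vanishing proper restrictions and $|Y'|=2b$.

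Since $|Y|-2b\ge|X|-b$, there is an injection $f\colon X-S\to Y-Y'$. The element $u\sqcup f\in k\Inj(X,Y)$ restricts to $u$ on $S$. It restricts to zero on every set not containing $S$. Subtracting these elements, for all $S$, makes $\mu$ vanish on sets of size $\le b$. Repeat until $b=d$.

Under the extra hypothesis, only sets $S\not\subseteq X_0$ are used. Each $u\sqcup f$ then restricts to zero on $X_0$.
\end{proof}

\begin{lem}\label{Retract}{\bf (Retraction).}
If $m\ge n\ge2d$, there is a $d$--design $\rho\colon m\to n$ with $\rho\circ I_{n,m}=\mathrm{id}$.
\end{lem}

\begin{proof}
For $S\subseteq[n]$, let $\rho_S$ be the inclusion. Define the other $\rho_S$ by induction on $b=|S|$. The components already defined on proper subsets of $S$ form a $(b-1)$--design $S\to n$. Since $n\ge b+(b-1)$, Lemma \ref{Lift} provides $\rho_S$.
\end{proof}

\begin{prop}\label{DesSat}{\bf (Design modules are saturated).}
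Let $U$ be a design module of degree $d$, and let $n\ge2d$. Then $U_n\to U_m$ is split injective for all $m\ge n$, and $U$ is saturated in degree $n$.
\end{prop}

\begin{proof}
Lemma \ref{Retract} gives the splitting. Hence $U_m$ embeds in $U_\infty$ for every $m\ge2d$.

Let $v\in U_m$, with $m\ge n$, represent an element of $U_n^{\sat}$. Put $\ell=m+d+1$. The group $\W_\ell$ is transitive on $\Inj(m,\ell)$. If $f=wI_{m,\ell}$ and $f'=w'I_{m,\ell}$ agree on $[n]$, then $w^{-1}w'$ fixes $[n]$ pointwise, so $f_*v=f'_*v$. Thus $f_*v$ depends only on $f|_{[n]}$.

Take $\rho$ as in Lemma \ref{Retract}. The design $I_{m,\ell}-I_{n,\ell}\rho$ vanishes on subsets of $[n]$. By Lemma \ref{Lift} it is induced by some $\xi$ with $\xi|_{[n]}=0$, and then $\xi_*v=0$. So $v$ and $\rho_*v\in U_n$ have the same image in $U_\infty$.
\end{proof}

\subsection{Two-sided designs}

Let $\pi$ be a $G$--injection defined on a subset $S\subseteq X$, and put $|\pi|=|S|$. Write $\mu(\pi)$ for its coefficient in $\mu_S$. The design condition says that for $|\pi|<d$,
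\begin{equation}\label{Marg}
\mu(\pi)=\sum_{\pi'}\mu(\pi'),
\end{equation}
where $\pi'$ runs over the one-point extensions of $\pi$ with a prescribed new point in the domain.

We call $\mu$ \emph{two-sided} if \eqref{Marg} also holds when a new point of the image is prescribed instead. Equivalently, the transposes of the maps $k\Inj(b,X)\to k\Inj(b,Y)$ again form a design. So two-sided designs are closed under composition. They include the designs of $G$--bijections.

Let $\cH_d(X,Y)$ be the module of two-sided $d$--designs supported on unlabelled $\pi$. It does not depend on $G$.

\begin{lem}\label{Square}{\bf (Sets of equal size).}
Every element of $\cH_d(n,n)$ is induced by an element of $k[S_n]$. Every two-sided $d$--design $n\to n$ is induced by an element of $k[\Gamma_n]$.
\end{lem}

\begin{proof}
We may assume $n,d\ge1$. For $\mu\in\cH_d(n,n)$, put $a_{\mathbf i,\mathbf j}=\mu(\pi)$ if $j_t\mapsto i_t$ defines a partial bijection $\pi$, and put $a_{\mathbf i,\mathbf j}=0$ otherwise. By \eqref{Marg} on both sides, this matrix satisfies the conditions of Theorem \ref{BDMthm}. This proves the first claim.

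Now let $\mu$ be any two-sided design. Let $\tau$ be a partial $G$--injection with $|\tau|\le d$, none of whose labels is $1$. For unlabelled $\sigma$ disjoint from $\tau$, let $\mu^\tau(\sigma)$ be the sum of $\mu(\tau\cup\tilde\sigma)$ over all labellings $\tilde\sigma$ of $\sigma$. Then $\mu^\tau$ is an unlabelled two-sided $(d-|\tau|)$--design between the complements of the domain and image of $\tau$. The designs $\mu^\tau$ determine $\mu$, by induction on the number of labels equal to $1$.

Take $\tau$ of maximal size with $\mu^\tau\ne0$. By the first claim, $\mu^\tau$ is induced by a combination $\xi$ of unlabelled bijections. Subtracting $\tau\sqcup\xi\in k[\Gamma_n]$ from $\mu$ kills $\mu^\tau$, and changes $\mu^{\tau'}$ only for $\tau'\subseteq\tau$. Repeating this reduces $\mu$ to zero.
\end{proof}

Until the end of this subsection, all injections are unlabelled.

\begin{prop}\label{Exist}{\bf (Sets of congruent size).}
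Let $n,m\ge2d$ and $n\equiv_dm$.
\begin{enumerate}
\item[(a)] Some $\eta\in\cH_d(n,m)$ has $\eta(\varnothing)=1$.
\item[(b)] Suppose that $n,m\ge2d+1$ or that $2\in k^\times$. Then $\mathrm{id}_n=\sum_i\nu_i\mu_i$ for some $\mu_i\in\cH_d(n,m)$ and $\nu_i\in\cH_d(m,n)$.
\end{enumerate}
\end{prop}

\begin{proof}
This is trivial if $d=0$ or $n=m$. Otherwise $n-m=0$ in $k$, so the prime subring of $k$ is a finite product of rings $\Z/p^s$. It suffices to treat $k=\Z/p^s$.

\smallskip\noindent\emph{Step 1: a common algebra.}
The module $(k^{d+1})^{\otimes n}$ has a basis of colourings $c\colon[n]\to\{0,\dots,d\}$. The \emph{support} of $c$ is the set where $c\ne0$. Let $e$ be the projection onto the span $T_n$ of the colourings with support of size $\le d$. Put $R_n=eSe$, where $S$ is the Schur algebra.

The algebra $R_n$ has a basis $\theta_\omega$ indexed by matrices $\omega=(\omega_{ij})_{0\le i,j\le d}$ of nonnegative integers with sum $n$ such that
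\[ \sum_{i\ge1,\;j\ge0}\omega_{ij}\le d,\qquad\sum_{i\ge0,\;j\ge1}\omega_{ij}\le d. \]
The operator $\theta_\omega$ sends $c$ to the sum of all $c'$ with $|c'^{-1}(i)\cap c^{-1}(j)|=\omega_{ij}$ for all $i,j$. Since $n,m\ge2d$, forgetting $\omega_{00}$ identifies the bases of $R_n$ and $R_m$.

A structure constant counts colourings $c'$ in prescribed positions relative to two fixed colourings $c,c''$. Let $F$ be the union of the supports of $c$ and $c''$. Choose $c'|_F$ first; the possibilities do not depend on $n$. The numbers $t_1,\dots,t_d$ of points of each nonzero colour outside $F$ are then forced, and $t=\sum t_i\le d$. There are
\[ \binom{n-|F|}{t}\frac{t!}{t_1!\cdots t_d!} \]
ways to finish. Since $n\equiv_dm$, this element of $k$ is unchanged when $n$ is replaced by $m$. Hence $R_n=R_m=:R$, and both $T_n$ and $T_m$ are $R$--modules.

\smallskip\noindent\emph{Step 2: the case $s=1$.}
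The partitions $\alpha$ with $eL(\alpha)\ne0$ are those with $\alpha_1\ge n-d$. They are the $\y[n]$ with $|\y|\le d$, and they form an upward closed set. The identification $R_n=R_m$ matches the weight idempotents. It therefore matches the simple modules of highest weights $\y[n]$ and $\y[m]$. By (F1) it respects the quasi-hereditary structures of (T2).

By (T1) and (T2), $T_n$ and $T_m$ are tilting $R$--modules. Their indecomposable summands are indexed by the $\y$ for which $\y[n]$, respectively $\y[m]$, is regular. In particular both contain the summand for $\y=\varnothing$. That summand contains the one-dimensional weight space spanned by the zero colouring. So some $R$--map $T_n\to T_m$ is invertible on this weight space.

Under the hypothesis of (b), $T_n$ and $T_m$ have the same indecomposable summands, by (F1). The identity of $T_n$ is then a sum of $R$--maps that factor through $T_m$.

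\smallskip\noindent\emph{Step 3: general $s$.}
Since $R$ and $T_n$ are free over $k$, a projective resolution of $T_n$ remains exact modulo $p$. By (T3),
\[ \Ext^1_R(T_n,T_m/p)=\Ext^1_{R/p}(T_n/p,T_m/p)=0. \]
The module $pT_m$ is filtered by copies of $T_m/p$, so $\Ext^1_R(T_n,pT_m)=0$. Thus every $R$--map $T_n/p\to T_m/p$ lifts. The same holds with $n$ and $m$ exchanged. A lift of an invertible scalar or endomorphism is invertible, so both conclusions of Step 2 hold over $k$.

\smallskip\noindent\emph{Step 4: designs.}
For $b\le d$, identify $k\Inj(b,n)$ with the weight space of $T_n$ in which each of the colours $1,\dots,b$ is used once and no higher colour is used. Precomposition with an injection $[a]\to[b]$ is one of the operators $\theta_\omega$, and so is its transpose. Hence an $R$--map $T_n\to T_m$ restricts to a two-sided design. This restriction respects sums, composites and identities. Both claims follow.
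\end{proof}

The next two lemmas are needed only when $H\ne G$. In them we take $d\ge1$.

Let $\cK_b(X,Y)\subseteq\cH_b(X,Y)$ consist of the designs that vanish when $|\pi|<b$. Let $Q\subseteq k\Inj(b,X)$ consist of the elements with vanishing proper restrictions. Sending $u$ to the function $f'\mapsto\sum_fu(f'f^{-1})f$ identifies $\cK_b(X,Y)$ with $K_b(Y;Q)$. So Lemma \ref{Support} applies to $\cK_b(X,Y)$ in the variable $Y$, and by symmetry in the variable $X$.

We also need to place designs side by side. Let $\xi$ be a combination of bijections $X'\to Y'$ with $\xi(\pi')=0$ for $|\pi'|<b$. Let $\eta\in\cH_{d-b}(X'',Y'')$. For partial bijections $\pi'\colon X'\to Y'$ and $\pi''\colon X''\to Y''$ with $|\pi'|+|\pi''|\le d$ and $|\pi''|\le d-b$, put
\[ (\xi\sqcup\eta)(\pi'\cup\pi'')=\xi(\pi')\eta(\pi''). \]
Let $\xi\sqcup\eta$ vanish on all other partial bijections. Then $\xi\sqcup\eta\in\cH_d(X'\sqcup X'',Y'\sqcup Y'')$. Indeed, \eqref{Marg} follows from the same equation for $\xi$ or $\eta$, unless the new point is on the side of $\eta$ and $|\pi''|\ge d-b$. In that case $|\pi'|<b$, and both sides vanish.

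\begin{lem}\label{Extend}{\bf (Raising the degree).}
If $n,m\ge2d$ and $n\equiv_dm$, then the truncation $\cH_d(n,m)\to\cH_{d-1}(n,m)$ is onto.
\end{lem}

\begin{proof}
By successive subtraction, it suffices to extend each $u\in\cK_b(n,m)$, for $b<d$, to an element of $\cH_d(n,m)$. By Lemma \ref{Support} in each variable, we may assume that $u\in\cK_b(X',Y')$ with $|X'|=|Y'|=2b$. By Lemma \ref{Square}, $u$ is induced by a combination $\xi$ of bijections $X'\to Y'$.

The complements of $X'$ and $Y'$ have size at least $2(d-b)$. Proposition \ref{Exist}(a) gives a two-sided $(d-b)$--design $\eta$ between them with $\eta(\varnothing)=1$. Then $\xi\sqcup\eta$ extends $u$.
\end{proof}

\begin{lem}\label{Decompose}{\bf (Decomposition at a point).}
Let $n,m\ge2d+1$ and $n\equiv_dm$, and fix $x\in[n]$. Every $\mu\in\cH_d(n,m)$ can be written as
\[ \mu=\sum_{y\in[m]}(x\mapsto y)\sqcup\nu_y,\qquad\nu_y\in\cH_d([n]-x,[m]-y). \]
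\end{lem}

\begin{proof}
The function $\pi\mapsto\mu(\pi\cup(x\mapsto y))$ lies in $\cH_{d-1}([n]-x,[m]-y)$. Extend it to a $d$--design $\nu_y$ by Lemma \ref{Extend}. The difference $\mu'=\mu-\sum_y(x\mapsto y)\sqcup\nu_y$ vanishes whenever $x$ is in the domain of $\pi$. By \eqref{Marg} at $x$, it also vanishes whenever $|\pi|<d$. So $\mu'\in\cK_d([n]-x,[m])$.

Since $m>2d$, Lemma \ref{Support} writes $\mu'$ as a sum of elements $u_y\in\cK_d([n]-x,[m]-y)$. Each $u_y$ vanishes below degree $d$, so it equals $(x\mapsto y)\sqcup u_y$.
\end{proof}

\subsection{The equivalence}

\begin{thm}\label{Equiv}{\bf (Design modules are periodic).}
Let $n\equiv_dm$ be $d$--admissible. There is a $k$--linear equivalence $\Phi\colon\Rep^{\le d}(\W_n)\to\Rep^{\le d}(\W_m)$ such that $\Phi(U_n)\cong U_m$, naturally in the design module $U$ of degree $d$.
\end{thm}

\begin{proof}
The case $d=0$ is trivial, so let $d\ge1$. We claim that
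\begin{equation}\label{Conj}
\mu w\nu\in A_m\qquad\text{for }\mu\in\cH_d(n,m),\ w\in\W_n,\ \nu\in\cH_d(m,n).
\end{equation}
If $H=G$, then $\mu w\nu$ is a two-sided design, and Lemma \ref{Square} applies.

If $H\ne G$, then $n,m\ge2d+1$. Let $t_x(\gamma)$ be the identity map with label $\gamma$ at $x$ and label $1$ elsewhere. A design $\sigma=(x\mapsto y)\sqcup\nu_y$ satisfies $\sigma t_x(\gamma)=t_y(\gamma)\sigma$. So Lemma \ref{Decompose} gives
\[ \cH_d(n,m)\,t_x(\gamma)\subseteq\sum_yt_y(\gamma)\,\cH_d(n,m). \]
Write $w$ as a permutation times $\prod_xt_x(\gamma_x)$. Then $\mu w$ is a sum of terms $t_{y_1}(\gamma_1)\cdots t_{y_n}(\gamma_n)\mu'$ with $\mu'\in\cH_d(n,m)$. Each product of $t$'s lies in $\W_m$, because $\prod\gamma_x\in H$ and $G/H$ is abelian. Also $\mu'\nu\in A_m$ by Lemma \ref{Square}. This proves \eqref{Conj}.

Inside $\Des_d$, form the bimodules
\[ P=A_m\,\cH_d(n,m)\,A_n,\qquad P'=A_n\,\cH_d(m,n)\,A_m. \]
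By \eqref{Conj} and Proposition \ref{Exist}(b), each applied in both directions, $PP'=A_m$ and $P'P=A_n$. This is a Morita context with surjective pairings, so $\Phi=P\otimes_{A_n}-$ is an equivalence.

Write $1=\sum p_ip_i'$ with $p_i\in P$ and $p_i'\in P'$. The action map $P\otimes_{A_n}U_n\to U_m$ has inverse $v\mapsto\sum p_i\otimes p_i'v$.
\end{proof}

\section{Constraints on finitely presented $\FIW$--modules}

From now on $V$ has a presentation \eqref{Pres}, and $N=\max(g,r)$.

\subsection{Weight in a single degree}

\begin{defn}\label{LocalWeight}{\bf (Weight in degree $n$; stable weight).}
$V$ has \emph{weight $\le d$ in degree $n$} if, for every $a\le n$, every element of $Z_d(a,n)$ acts as zero on $V_a$. The \emph{stable weight} is the least $\delta\ge0$ such that $V$ has weight $\le\delta$ in all sufficiently large degrees.
\end{defn}

\begin{prop}\label{WeightProp}{\bf (Comparison of weights).}
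\begin{enumerate}
\item[(a)] $V$ has weight $\le d$ if and only if it has weight $\le d$ in every degree. In particular $\delta\le g$.
\item[(b)] Let $k$ be a field of characteristic zero, in type A or B/C. Then $V$ has weight $\le d$ in degree $n$ if and only if every constituent $V(\y)_n$ of $V_n$ has $|\y|\le d$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The elements of $Z_d$ act as zero on $M_\W(b)$ for $b\le d$. This property passes to sums and subquotients. Conversely, if they act as zero on $V$, then $V$ is a quotient of a sum of modules $M_\W(a)/Z_d(a,-)$. Restriction embeds such a module in $\bigoplus_{S\subseteq[a],\,|S|\le d}M_\W(|S|)$.

(b) If $V$ has weight $\le d$ in degree $n$, then $V_n$ is an $A_n$--module. Since $A_n$ embeds in a sum of modules $k\Inj(b,n)$ with $b\le d$, (F2) bounds its constituents.

Conversely, under the condition on constituents, $V_n$ embeds in a sum of such modules. It suffices to show that every equivariant map $k\Inj(a,n)\to k\Inj(b,n)$ with $b\le d$ kills $Z_d(a,n)$. For $S\subseteq[b]$ and $h\in\Inj(S,a)$, consider the map
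\[ f\longmapsto\sum_{f'|_S=f\circ h}f'. \]
It depends only on $f\circ h$, so it kills $Z_d(a,n)$. The orbit maps, which span all equivariant maps, are given by the same sums with the extra condition that $f'([b]-S)$ misses the image of $f$. By inclusion--exclusion they are combinations of the maps displayed.
\end{proof}

\subsection{The stable range}

The first map in \eqref{Pres} is precomposition with a matrix of linear combinations of $G$--injections. The same matrix defines a finite design module
\[ V^{(d)}=\operatorname{coker}\Big(\bigoplus_j\Des_d(b_j,-)\to\bigoplus_i\Des_d(a_i,-)\Big), \]
together with a map of $\FIW$--modules $V\to V^{(d)}$.

\begin{lem}\label{Compare}
If $n\ge N+d$ and $V$ has weight $\le d$ in degree $n$, then $V_n\to V^{(d)}_n$ is bijective.
\end{lem}

\begin{proof}
For $a\le N$, the map $M_\W(a)_n\to\Des_d(a,n)$ is onto. For $d=0$ this is clear. For $d\ge1$ we have $n>a$, so $M_\W(a)_n=k\Inj(a,n)$ and Lemma \ref{Lift} applies.

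Comparing the two presentations, $V_n\to V_n^{(d)}$ is onto and its kernel is the image of $\bigoplus_iZ_d(a_i,n)$. This image is zero by hypothesis.
\end{proof}

\begin{thm}\label{MainRing}{\bf (Periodicity of the representations).}
Let $V$ be an $\FIW$--module over a commutative ring, with generation and relation degree $\le N$ and stable weight $\delta$.
\begin{enumerate}
\item[(a)] Suppose $V$ has weight $\le d$, or only that it has weight $\le d$ in all degrees $\ge N+d$. Then for $n\ge N+d$, the module $V$ is saturated in degree $n$, and $V_n\to V_{n+1}$ is split injective.
\item[(b)] For $n\ge2\delta$ we have $V_n^{\sat}\cong V_n^{(\delta)}$. If $n\equiv_\delta m$ are $\delta$--admissible, the equivalence of Theorem \ref{Equiv} satisfies $\Phi(V_n^{\sat})\cong V_m^{\sat}$.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with (b). By Lemma \ref{Compare}, $V\to V^{(\delta)}$ is bijective in all large degrees. So the two modules have the same colimit, and hence the same saturation. Proposition \ref{DesSat} gives $V_n^{\sat}\cong V_n^{(\delta)}$ for $n\ge2\delta$. Now apply Theorem \ref{Equiv}.

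For (a) we may assume $d\le N$, since $V$ has weight $\le N$. Note that $\delta\le d$. Let $n\ge N+d$, so that $n\ge2d$, and let $m\ge n$. The composite
\[ V_n\longrightarrow V_m\longrightarrow V_m^{(d)} \]
is split injective by Lemma \ref{Compare} and Proposition \ref{DesSat}. Hence $V_n\to V_m$ is split injective.

If $\xi\in Z_\delta(a,n)$, then $I_{n,m}\xi\in Z_\delta(a,m)$, which acts as zero when $m$ is large. By injectivity, $\xi$ acts as zero. So $V$ has weight $\le\delta$ in degree $n$. Lemma \ref{Compare} and part (b) now give $V_n\cong V_n^{(\delta)}\cong V_n^{\sat}$.
\end{proof}

\begin{rem}\label{TypeDWeight}{\bf (Weight in type D).}
Let $k$ be a field of characteristic zero. In \cite{W} the weight of an $\FI_D$--module $V$ is that of $\Ind V$, the $\FI_{BC}$--module with the same presentation. Since $M_D(a)_n=M_{BC}(a)_n$ for $n>a$, the map $V\to\Ind V$ is bijective in degrees $n>N$. So if $\Ind V$ has weight $\le d$ with $d\ge1$, the hypothesis of Theorem \ref{MainRing}(a) holds.

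It also holds if $d=0$, because $V$ is then generated in degree $0$. Indeed, a generator needed in degree $n\ge1$ would give $(\Ind V)_n$ a nonzero quotient induced from $D_n$, on which $B_n$ acts nontrivially.

Our weight can be much smaller. For $g\ge1$, the part of $M_D(0)$ in degrees $\ge g$ has weight $0$ and relation degree $g+1$. Its induction contains $\varepsilon$ in degree $g$, and so has weight $g$. Our range is $n\ge g+1$, against $n\ge2g+1$ in \cite{W}.

The condition $n>N$ above cannot be weakened to $n>g$, as it is in \cite[Proposition 3.30]{W}. The quotient of $M_D(1)$ by the degree-two relation $e_1-e_{-1}+e_2-e_{-2}$ has dimension $3$ in degree $2$, whereas its induction has dimension $2$. We do not use that proposition.
\end{rem}

\subsection{Finite generation and representation periodicity}

In this subsection $k$ is a field of characteristic $p\ge0$.

\begin{prop}\label{Growth}{\bf (Stable weight is the degree of growth).}
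We have $\dim V_n=O(n^\delta)$. If $\delta\ge1$, then $\dim V_n\ge\binom{n-\delta}{\delta}$ for large $n$.
\end{prop}

\begin{proof}
In large degrees $V_n=V_n^{(\delta)}$, and $\dim\Des_\delta(a,n)=O(n^\delta)$.

Let $\delta\ge1$. By minimality of $\delta$, there are a large $m$, an element $v\in V_a$ and $\xi\in Z_{\delta-1}(a,m)$ with $\xi_*v\ne0$. The $\delta$--design of $\xi$ is a sum of designs, each having a single nonzero component $u\in k\Inj(S,m)$ with $|S|=\delta$. One of these sends $v$ to an element $w\ne0$ of $V_m^{(\delta)}$. Fix this $S$ and $u$.

Fix an unlabelled injection $z\colon S\to[n]$. For each $\delta$--subset $T\subseteq[n]-z(S)$, choose an unlabelled bijection $t\colon S\to T$. Let $\sigma_T\colon a\to n$ be the design whose only nonzero component is $\bigotimes_{i\in S}(e_{t(i)}-e_{z(i)})$, at $S$. Let $\rho_T\colon n\to m$ be the design whose only nonzero component is $u\circ t^{-1}$, at $T$.

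Then $\rho_{T'}\sigma_Tv$ equals $w$ if $T=T'$, and is zero otherwise. So the elements $\sigma_Tv\in V_n^{(\delta)}$ are linearly independent.
\end{proof}

\begin{prop}\label{Mult}{\bf (Multiplicities in design modules).}
Let $U$ be a finite design module of degree $d$. Let $q$ be the least power of $p$ exceeding $d$, with $q=1$ if $p=0$. Then
\[ [U_n]=\sum_{|\y|\le d}c_\y(n)[D(\y)_n],\qquad c_\y(n+q)=c_\y(n)\ge0, \]
for all $n\ge2d$ if $p\ne2$, and for all $n\ge2d+1$ if $p=2$.
\end{prop}

\begin{proof}
The group $\Gamma_n$ acts on $U_n$, so type D follows from type B/C by restriction. Assume $\W_n=\Gamma_n$. By (F1) and (F2), the simple objects of $\Rep^{\le d}(\W_n)$ are the $D(\y)_n$ with $|\y|\le d$.

Suppose $p>0$, and put $m=n+q$. By Theorem \ref{Equiv}, it suffices to show that $\Phi(D(\y)_n)\cong D(\y)_m$. For $b=|\y|$, the modules
\[ M^{\y[n]}=k\Inj(b,n)\otimes_{k[\Gamma_b]}M^\y \]
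are the values of a design module. Hence $\Phi(M^{\y[n]})\cong M^{\y[m]}$, and so $\Phi(D(\y)_n)\cong D(\kappa)_m$ for some $\kappa[m]\trianglerighteq\y[m]$. If $\kappa\ne\y$, descending induction on dominance gives $D(\kappa)_m\cong\Phi(D(\kappa)_n)$. This is impossible, since $\Phi$ is an equivalence.

Suppose $p=0$. We use the coinvariant argument of \cite{CEF,W}. Let $\Gamma_{n-a}$ be the pointwise stabilizer of $[a]$. Its orbits on $\Inj(b,n)$ correspond to partial $G$--injections from $[b]$ to $[a]$, provided $n\ge a+b$. So the map of $\Gamma_a$--representations
\[ (U_n)_{\Gamma_{n-a}}\longrightarrow(U_{n+1})_{\Gamma_{n+1-a}} \]
is bijective for $n\ge a+d$ when $U=k\Inj(b,-)$ with $b\le d$. Coinvariants are exact, so the same holds for every finite $U$.

By \cite[Lemma 4.24]{W}, representations of $B_n$ and $B_m$ of weight $\le d$, with $n,m\ge2d$, have the same multiplicities if these coinvariants agree for all $a\le d$. This also covers type A, by pullback.
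\end{proof}

\begin{thm}\label{MainField}{\bf (Finite generation $\Longleftrightarrow$ Uniform representation periodicity).}
Let $V$ be a finitely generated $\FIW$--module over a field of characteristic $p\ge0$, with generation degree $\le g$, relation degree $\le r$, weight $\le d$ and degree of growth $\delta$. Let $q$ be the least power of $p$ exceeding $\delta$, with $q=1$ if $p=0$. Then $V$ is uniformly representation periodic with period $q$ for $n\ge\max(g,r)+d$, where for $p=2$ we also require $n\ge2\delta+1$. The weight bound is needed only in degrees $\ge\max(g,r)+d$.

Conversely, a uniformly representation periodic $\FIW$--module is finitely generated.
\end{thm}

\begin{proof}
By Proposition \ref{Growth}, $\delta$ is the stable weight; we take $\delta=0$ if $V_n$ is eventually zero. Injectivity is Theorem \ref{MainRing}(a), and surjectivity holds for $n\ge g$.

For $n\ge N+d\ge2\delta$, Theorem \ref{MainRing} gives $V_n\cong V_n^{(\delta)}$. Proposition \ref{Mult} and (F1) give the condition on multiplicities, with $\Lambda$ the set of shapes of size $\le\delta$.

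Conversely, surjectivity for $n\ge n_0$ shows that bases of $V_0,\dots,V_{n_0}$ generate $V$.
\end{proof}

\subsection{Optimality}

Let $E^i_n$ be the free $k$--module on the $i$--subsets of $[n]$. We view $E^i$ as an $\FIW$--module by forgetting signs.

\begin{thm}\label{Optimal}{\bf (The bounds are optimal).}
Let $\W$ be any of the three classical families, and let $d,\delta\ge1$. In parts (a)--(c), let $k$ be a field of characteristic $p$.
\begin{enumerate}
\item[(a)] Let $N>d$ and $(p,N)\ne(2,d+1)$, and put $n=N+d-1$. There is a module $V$ with generation degree and weight $\le d$ and relation degree $\le N$ for which $V_n\to V_{n+1}$ is not injective. The shape $(d)$ occurs in $V_n$ and in no later degree.
\item[(b)] Let $V=M_\W(d)$. The number of distinct composition factors of $V_n$ is below its eventual value at $n=2d-1$, and also at $n=2d$ if $p=2$. In type D with $p\ne2$, it is above that value at $n=2d$.
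\item[(c)] If $p>0$, some module with degree of growth $\delta$ has multiplicities whose least eventual period is the least power of $p$ exceeding $\delta$.
\item[(d)] Let $k$ be a ring of positive characteristic, and let $t\ge1$. Suppose that for all large $n$ a $k$--linear equivalence $\Rep^{\le\delta}(\W_n)\to\Rep^{\le\delta}(\W_{n+t})$ carries $E^i_n$ to $E^i_{n+t}$ for $0\le i\le\delta$. Then $t\equiv_\delta0$.
\end{enumerate}
\end{thm}

Part (b) covers the cases $N=d$ and $(p,N)=(2,d+1)$ omitted from (a). It also shows that admissibility is needed in Theorem \ref{MainRing}.

\begin{proof}
(a) We use an example that Church--Ellenberg \cite{CE} studied over $\mathbb Q$. Let $V$ be the quotient of $E^d$ by the submodule generated by the sum of all $d$--subsets of $[N]$. The kernel of $M_\W(d)\to E^d$ is generated in degree $\le d+1$, so $V$ has relation degree $\le N$.

In degree $n$ the relations form a quotient of $M^{(N,d-1)}$. This does not have the nonzero module $D^{(n-d,d)}$ as a composition factor. So $D^{(n-d,d)}$ occurs in $V_n$, and the Specht submodule of $E^d_n=M^{(n-d,d)}$ has nonzero image in $V_n$.

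Now let $m\ge N+d$, and let $x_1,y_1,\dots,x_d,y_d\in[m]$ be distinct. Choose an $N$--set containing every $x_i$ and no $y_i$. Applying $\prod_i(1-(x_i\,y_i))$ to its relation gives the polytabloid $\prod_i(1-(x_i\,y_i))\{x_1,\dots,x_d\}$. Hence the Specht submodule maps to zero in $V_m$. This proves both claims.

(b) By (F2), the eventual number is the number of shapes of size $\le d$. At $n=2d-1$, and at $n=2d$ when $p=2$, the module $D((d))_n$ is zero and no $D(\y)_n$ splits. In type D with $p\ne2$ and $n=2d$, the module $D^{((d),(d))}$ splits in two. The other $D(\y)_n$ with $|\y|\le d$ remain simple and distinct.

(c) Let $q$ be that power of $p$, and put $j=q/p\le\delta$. For large $n$, the trivial module occurs once in the Specht module $S^{(n-i,i)}$ if each nonzero base-$p$ digit of $i$ equals the corresponding digit of $n+1$. Otherwise it does not occur \cite[Theorem 24.15]{J}.

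The module $E^j_n$ has Specht factors $S^{(n-i,i)}$ for $0\le i\le j$. Those with $i<j$ contribute functions of period dividing $j$. The factor $i=j$ contributes a function of least period $q$. So the trivial multiplicity in $E^j$ has least period $q$.

Both $E^\delta$ and $E^\delta\oplus E^j$ have degree of growth $\delta$ and period dividing $q$. Their periods cannot both divide $q/p$.

(d) The composites $E^0_n\to E^i_n\to E^0_n$ form the ideal of $k$ generated by $\binom ni$. Since $1+x$ has finite order in $k[x]/(x^{\delta+1})$, we may choose a large $n$ with $n\equiv_\delta0$. These ideals then vanish for $1\le i\le\delta$. By hypothesis they also vanish at $n+t$, so $t\equiv_\delta0$.
\end{proof}

\section{An application: diagonal coinvariant algebras}

Let $\W_n$ act by (signed) permutations on each of several sets of $n$ variables over a field $k$ of characteristic $p$. Let $P_J(n)$ be the polynomials of multidegree $J$, with $|J|\ge1$. Let $\cC_J(n)$ be its image modulo the ideal generated by the invariants with zero constant term.

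\begin{thm}\label{Coinv}{\bf (Diagonal coinvariant algebras are periodic).}
Let $q$ be the least power of $p$ exceeding $|J|$, with $q=1$ if $p=0$. The multiplicities in $\cC_J(n)$ have period $q$ for $n\ge2|J|$ if $p\ne2$, and for $n\ge2|J|+1$ if $p=2$. If $n\equiv_{|J|}m$ are $|J|$--admissible, then $\Phi(\cC_J(n)^*)\cong\cC_J(m)^*$.
\end{thm}

\begin{proof}
A $G$--injection $a\to n$ induces a map $P_J(n)\to P_J(a)$, which renames the variables in its image, with signs, and sets the others to zero. Sorting monomials by the set of indices that they involve gives
\[ P_J(n)^*\cong\bigoplus_{b\le|J|}k\Inj(b,n)\otimes_{k[\Gamma_b]}U_b \]
for fixed finite-dimensional modules $U_b$. So $P_J^*$ is a finite design module of degree $|J|$, as is $P_{J'}^*$ for each $J'\le J$. A map $\phi$ between such modules that commutes with $G$--injections satisfies $\phi(f\otimes u)=f_*\phi(u)$. It therefore commutes with designs.

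For $n>|J|$, the invariants of multidegree $J'\le J$ are spanned by $S_n$--orbit sums of monomials. All monomials occur in type A or when $p=2$. Otherwise only those occur in which every index has even total degree. In type D this uses the fact that some index is absent from each monomial.

These orbit sums are compatible with the maps above. So the transpose of multiplication by an orbit sum of multidegree $J'\ne0$ is a map of design modules $P_J^*\to P_{J-J'}^*$. The common kernel of these finitely many maps is a finite design module, and its value at $n>|J|$ is $\cC_J(n)^*$.

Now apply Theorem \ref{Equiv} and Proposition \ref{Mult}. The modules $D(\y)_n$ are self-dual, so $\cC_J(n)$ has the same multiplicities as its dual.
\end{proof}

In type A, Bahran \cite{Ba} obtained the range $n\ge2|J|$ for the expansion of $[\cC_J(n)^*]$ in Specht modules, and showed that it is sharp. We do not claim that it is sharp in the other types.

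\begin{problem}
Find the exact onset and the least period of $\cC_J(n)$ in types B/C and D.
\end{problem}

\end{document}
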